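\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}

\newcommand{\ka}{\Bbbk}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Spec}{\operatorname{Spec}}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Retract rational conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ka$ be a field of odd characteristic $p$ and let $q$ be a power of $p$. We prove that the surface $x^2-ay^2=t^q-at-c$ is retract $\ka$-rational for all $a\in\ka^*$ and $c\in\ka$. For suitable $a$ and $c$ it is birational to a minimal conic bundle with $q+1$ singular fibres. Hence, over any field of odd characteristic with a discrete valuation, retract rational surfaces are birationally unbounded and can be birationally rigid. These surfaces are quotients of $\ka$-rational surfaces, both by a group of order $2$ and by the group scheme $\mu_q$.
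\end{abstract}

\maketitle

\section{Introduction}

Let $\ka$ be a field and let $K$ be a subfield of $\ka(x_1,\ldots,x_n)$ containing $\ka$. We are interested in how far $K$ can be from a purely transcendental extension of $\ka$. Geometrically, the question is about the implications
$$
\text{rational}\ \Rightarrow\ \text{stably rational}\ \Rightarrow\ \text{retract rational}\ \Rightarrow\ \text{unirational}
$$
for varieties over $\ka$. Here a variety is retract rational if its identity map factors, on a dense open subset, through an open subset of an affine space (see \cite{Sal84} and Definition~\ref{retractdef}).

The four notions agree for curves by L\"uroth's theorem, and for complex surfaces by Castelnuovo's theorem. For surfaces over a non-closed field the two ends of the chain are very far apart. A surface is called \emph{Galois $\ka$-unirational} if it is $\ka$-birational to the quotient of a $\ka$-rational surface by a finite group. Such surfaces were studied by Trepalin in \cite{Tr16} and \cite{Tr19}. He proved that they need not fit into finitely many families.

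\begin{definition}[{cf. \cite[Definition 1.7]{Tr16}}]
\label{bounded}
A class of surfaces over $\ka$ is \emph{$\ka$-birationally bounded} if there is a projective morphism $\mathcal X\to\mathcal S$ of $\ka$-schemes of finite type whose fibres over $\ka$-points represent all $\ka$-birational types in the class. Otherwise the class is \emph{$\ka$-birationally unbounded}.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.8]{Tr16}}]
\label{Trepalin}
If $\ka$ has characteristic zero and contains a non-square, then the quotients of $\ka$-rational conic bundles by a group of order $2$ are $\ka$-birationally unbounded.
\end{theorem}

The quotients used in the proof have large Brauer groups, so they are not retract rational. It is natural to ask at which step of the chain boundedness is lost.

Very few retract rational surfaces are known that are not rational. Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCSS85} proved that $x^2-ay^2=P(t)$ is stably rational if $P$ is an irreducible separable cubic of discriminant $a$. Recently Tschinkel and Zhang \cite{TZ26} determined all stably rational del Pezzo surfaces of degree $4$ in characteristic zero; the candidates had been listed in \cite{KST89}. All these non-rational surfaces have a minimal model with $K^2=4$, and to my knowledge there were no other examples.

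The Galois cohomology of the Picard group does allow conic bundles with many singular fibres (see \cite{Ya24}). However, the proofs in \cite{BCSS85} and \cite{TZ26} rest on the rationality of universal torsors, as proposed in \cite[Section 2.8]{CTS87}. By \cite{STZ26}, universal torsors with a rational point over conic bundles with six or more singular fibres can fail to be even retract rational. With eight or more singular fibres it is not known whether a conic bundle with a rational point is unirational (see \cite{KM17}).

Our main result is that in odd characteristic boundedness fails already for retract rational surfaces.

\begin{theorem}
\label{Unbounded}
Let $\ka$ be a field of odd characteristic $p$ with a nontrivial discrete valuation, for example a global or a local field. For every $q=p^m$, $m\geqslant1$, there is a relatively minimal conic bundle $X\to\Pro^1_{\ka}$ with $K_X^2=7-q$ such that $X$ is retract $\ka$-rational and Galois $\ka$-unirational, but not $\ka$-rational. If $q\geqslant 7$ then $X$ is birationally rigid. The class of retract $\ka$-rational surfaces is $\ka$-birationally unbounded.
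\end{theorem}

The examples are explicit. Let $\ka$ be any field of odd characteristic $p$, and let $q=p^m$, $m\geqslant 1$. For $a,b\in\ka^*$ and $c\in\ka$ denote by $X_{a,b,c}$ the conic bundle over $\Pro^1_{\ka}$ with affine equation
\begin{equation}
\label{surface}
x^2-ay^2=t^q-bt-c
\end{equation}
(see Section 3).

\begin{theorem}
\label{Criterion}
(i) If $ab$ is a square in $\ka$ then $X_{a,b,c}$ is retract $\ka$-rational. More precisely, a dense open subset of the surface \eqref{surface} is a retract of one of its Zariski neighbourhoods in $\Aff^3_{\ka}$.

(ii) Assume that $q\equiv 3\pmod 4$, or that $\F_q\subset\ka$ and $b$ is not a square in $\ka$. Then $X_{a,b,c}$ is retract $\ka$-rational if and only if $a$ or $ab$ is a square in~$\ka$.
\end{theorem}

For $q=3$ the discriminant of $t^3-bt-c$ equals $b$ up to squares, so the non-rational surfaces in (i) are among those of \cite{BCSS85}. The next theorem presents the surfaces \eqref{surface} as quotients.

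\begin{theorem}
\label{Quotients}
(i) If $X_{a,b,c}$ has a $\ka$-point on a smooth fibre then it is $\ka$-birational to the quotient of a $\ka$-rational surface by a group of order~$2$. If $\ka$ is infinite then such a point exists if and only if $X_{a,b,c}$ is $\ka$-unirational.

(ii) If $ab$ is a square in $\ka$ then $X_{a,b,c}$ is $\ka$-birational to the quotient of an affine $\ka$-rational surface by the group scheme $\mu_q$.
\end{theorem}

By contrast, in characteristic zero the quotient of a $\ka$-rational surface by a cyclic group of odd order greater than $15$ is always $\ka$-rational \cite[Theorem 1.4]{Tr16}.

Theorem~\ref{Criterion} also gives weak approximation for conic bundles whose discriminant has an irreducible factor of arbitrarily large degree.

\begin{corollary}
\label{Approximation}
Let $\ka$ be a global field of odd characteristic and let $ab$ be a square in $\ka$. Then $X_{a,b,c}(\ka)$ is dense in $\prod_v X_{a,b,c}(\ka_v)$, where $v$ runs over all places of $\ka$.
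\end{corollary}

The proofs do not use torsors. They rest on one polynomial identity, which comes from two facts: the function $s\mapsto s^q$ is additive, and $s^q/s$ is a square. The use of the Frobenius map to find unexpected parametrizations goes back to Zariski \cite{Zar58} and Shioda \cite{Sh74}. Their parametrizations are inseparable, whereas the retraction in Theorem~\ref{Criterion} has a section and so is separable.

The results have definite limits. The method says nothing in characteristic $0$ or $2$. I do not know whether the surfaces of Theorem~\ref{Unbounded} are stably rational for $q\geqslant5$. The unirationality of an arbitrary conic bundle with a rational point is not settled here.

The paper is organized as follows.

Section 2 collects the facts we need about retract rationality and conic bundles.

In Section 3 we describe the singular fibres of $X_{a,b,c}$ and find a Brauer class that obstructs retract rationality.

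In Section 4 we construct the retraction and prove Theorem~\ref{Criterion} and Corollary~\ref{Approximation}.

In Section 5 we prove Theorem~\ref{Quotients}.

In Section 6 we give non-rational examples and prove Theorem~\ref{Unbounded}.

The notation is as follows.
\begin{itemize}
\item $\ka$ is a field of odd characteristic $p$, and $q=p^m$ with $m\geqslant1$;
\item $a,b\in\ka^*$ and $c\in\ka$;
\item $P(t)=t^q-bt-c$;
\item $E$ is the splitting field of $P$ over $\ka$;
\item $X^{\circ}\subset\Aff^3_{\ka}$ is the affine surface \eqref{surface};
\item $K_X$ is the canonical class of a smooth surface $X$;
\item $(f,g)\in\Br(K)$ is the class of the quaternion algebra given by $f,g\in K^*$.
\end{itemize}

\section{Preliminaries}

All varieties are assumed to be geometrically integral.

\begin{definition}
\label{retractdef}
A variety $X$ over $\ka$ is \emph{retract $\ka$-rational} if there are a dense open subset $X_0\subset X$, an open subset $U\subset\Aff^N_{\ka}$, and morphisms $X_0\to U\to X_0$ whose composition is the identity.
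\end{definition}

This property is birationally invariant and is preserved by extensions of the ground field. It implies $\ka$-unirationality.

\begin{theorem}[{see \cite[Proposition 2.15]{Mer08}}]
\label{Brauer}
Let $X$ be retract $\ka$-rational. If a class in $\Br(\ka(X))[2]$ has trivial residue at every discrete valuation of $\ka(X)$ that is trivial on $\ka$, then it comes from $\Br(\ka)[2]$.
\end{theorem}

\begin{definition}
A \emph{conic bundle} is a smooth projective surface $X$ with a morphism $X\to\Pro^1_{\ka}$ all of whose geometric fibres are reduced plane conics. It is \emph{relatively minimal} if the fibre over every closed point is irreducible.
\end{definition}

A conic bundle with $n$ singular geometric fibres has $K_X^2=8-n$. Relative minimality is preserved by purely inseparable extensions of the ground field.

\begin{theorem}[{\cite[Theorem 1.6]{Isk67}, \cite[Theorem 2.6 and Chapter 4]{Isk96}}]
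\label{Iskovskikh}
Let $X$ be a relatively minimal conic bundle over a perfect field.

(i) If $K_X^2\leqslant4$ then $X$ is not rational over this field.

(ii) Assume that $K_X^2\leqslant0$, and let $f\colon X\dashrightarrow X'$ be a birational map to a minimal smooth projective surface. Then $X'$ has a conic bundle structure, $f$ takes general fibres to fibres, and $K_{X'}^2=K_X^2$.
\end{theorem}

We call a conic bundle over $\ka$ \emph{birationally rigid} if the conclusion of (ii) holds for it over the perfect closure of $\ka$.

\begin{lemma}
\label{unboundedlemma}
Let $X_1,X_2,\ldots$ be relatively minimal conic bundles over $\ka$ with $K_{X_i}^2\to-\infty$. Then these surfaces form a $\ka$-birationally unbounded class.
\end{lemma}

\begin{proof}
We may replace $\ka$ by its perfect closure. Let $\mathcal X\to\mathcal S$ be a projective morphism of $\ka$-schemes of finite type, and consider those geometric fibres that are integral surfaces. We claim that the Picard numbers of their minimal resolutions are bounded by a constant $C$.

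By Noetherian induction it suffices to prove this over a dense open subset of $\mathcal S$, with $\mathcal S$ integral. If the geometric generic fibre is not an integral surface, then the same holds for all geometric fibres over a dense open subset. Otherwise choose a resolution of the geometric generic fibre. It is defined over a finite extension of $\ka(\mathcal S)$. So it spreads out to a smooth projective family of resolutions over an integral scheme of finite type dominating $\mathcal S$. The second Betti number is constant in this family and bounds the Picard numbers in question. This proves the claim.

Suppose that $X_i$ is $\ka$-birational to the fibre over a $\ka$-point. Since $\ka$ is perfect, the minimal resolution $Y$ of this fibre is smooth and defined over $\ka$. It is geometrically rational, so $K_Y^2\geqslant10-C$. The same inequality holds for a minimal model of $Y$. For large $i$ this contradicts Theorem~\ref{Iskovskikh}(ii).
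\end{proof}

\section{Singular fibres and the Brauer group}

The polynomial $P$ is separable because $P'=-b\ne0$. It satisfies
\begin{equation}
\label{additive}
P(t+s)=P(t)+s^q-bs.
\end{equation}
Thus its roots are $\theta+\lambda\beta$ with $\lambda\in\F_q$, where $\theta$ is one root and $\beta^{q-1}=b$. In particular $E=\ka(\F_q,\beta,\theta)$.

We define $X_{a,b,c}$ by gluing the surfaces
$$
x^2-ay^2=P(t)w^2
\qquad\text{and}\qquad
x^2-ay^2=\left(\tau-b\tau^q-c\tau^{q+1}\right)w'^2
$$
in $\Pro^2_{\ka}\times\Aff^1_{\ka}$ along $\tau=t^{-1}$, $w'=t^{(q+1)/2}w$. The polynomials on the right are separable, so $X_{a,b,c}$ is a conic bundle. It contains $X^{\circ}$ as a dense open subset.

\begin{lemma}
\label{fibres}
The conic bundle $X=X_{a,b,c}$ has $q+1$ singular geometric fibres, and $K_X^2=7-q$. If $P$ is irreducible and $a$ is not a square in $\ka$ then $X$ is relatively minimal.
\end{lemma}

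\begin{proof}
The singular fibres lie over the roots of $P$ and over $t=\infty$, and each of them has the equation $x^2-ay^2=0$. If $P$ is irreducible then the corresponding closed points have odd degrees $q$ and $1$. So a non-square $a\in\ka$ stays a non-square in their residue fields.
\end{proof}

The next lemma is a standard computation for surfaces of the form $x^2-ay^2=P(t)$.

\begin{lemma}
\label{obstruction}
If $a$ is not a square in $E$ then $X=X_{a,b,c}$ is not retract $\ka$-rational.
\end{lemma}

\begin{proof}
We may assume that $\ka=E$. Let $\theta_1\ne\theta_2$ be roots of $P$ and put $A=(a,t-\theta_1)$.

Let $\nu$ be a discrete valuation of $\ka(X)$ trivial on $\ka$. The residue of $A$ at $\nu$ is the square class of $a^{\nu(t-\theta_1)}$. It is trivial if $a$ is a square in the residue field. Otherwise the number $\nu(P(t))=\nu(x^2-ay^2)$ is even. If $\nu(t-\theta_1)<0$ then this number equals $q\,\nu(t-\theta_1)$, and if $\nu(t-\theta_1)>0$ then it equals $\nu(t-\theta_1)$. So $\nu(t-\theta_1)$ is always even, and again the residue is trivial.

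Suppose that $X$ is retract $\ka$-rational. By Theorem~\ref{Brauer} there is $A_0\in\Br(\ka)[2]$ such that $A-A_0$ lies in the kernel of $\Br(\ka(t))\to\Br(\ka(X))$. This kernel is generated by $(a,P(t))$, see \cite[Theorem 5.4.1]{GS06}. But $A-A_0$ is ramified at $t=\theta_1$ and unramified at $t=\theta_2$, whereas $(a,P(t))$ is ramified at both points. This is a contradiction.
\end{proof}

\begin{lemma}
\label{splitting}
Assume that $q\equiv3\pmod4$, or that $\F_q\subset\ka$ and $b$ is not a square in $\ka$. If $a$ is a square in $E$ then $a$ or $ab$ is a square in $\ka$.
\end{lemma}

\begin{proof}
Put $\sqrt b=\beta^{(q-1)/2}$. It suffices to show that $a$ is a square in $\ka(\sqrt b)$. The Galois group of $E$ over $\ka(\F_q,\beta)$ acts on the roots of $P$ by translations, so it is a $p$-group. Hence $a$ is a square in $\ka(\F_q,\beta)$.

Let $q\equiv3\pmod4$. Then $m$ and $(q-1)/2$ are odd. So both steps of the tower
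$$
\ka(\sqrt b)\subset\ka(\F_q,\sqrt b)\subset\ka(\F_q,\beta)
$$
have odd degree, and we are done. In the other case $\ka(\beta)/\ka$ is cyclic, and $\ka(\sqrt b)$ is its only quadratic subextension.
\end{proof}

\section{The retraction}

Let $Z\subset\Aff^4_{\ka}$ be the threefold with coordinates $t,u,v,z$ given by
\begin{equation}
\label{threefold}
P(t)=\left(u^2-av^2\right)\left(1-abz^2\right).
\end{equation}
We identify $X^{\circ}$ with the section $z=0$ of $Z$. Consider the regular functions
$$
n=u^2-av^2,\qquad \zeta=(an)^{\frac{q-1}{2}}z^q
$$
on $Z$.

\begin{proposition}
\label{retraction}
The formula
\begin{equation}
\label{formula}
r(t,u,v,z)=\left(t-anz^2,\ u+a\zeta v,\ v+\zeta u\right)
\end{equation}
defines a morphism $r\colon Z\to X^{\circ}$, where the coordinates on $X^{\circ}$ are ordered as $(t,x,y)$. The restriction of $r$ to $X^{\circ}\subset Z$ is the identity.
\end{proposition}

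\begin{proof}
Apply \eqref{additive} with $s=-anz^2$ and use \eqref{threefold}. We get
$$
P\left(t-anz^2\right)=\left(n-abnz^2\right)-a^qn^qz^{2q}+abnz^2=n-a^qn^qz^{2q}.
$$
On the other hand,
$$
(u+a\zeta v)^2-a(v+\zeta u)^2=n\left(1-a\zeta^2\right)=n-a^qn^qz^{2q}.
$$
So $r$ maps $Z$ to $X^{\circ}$. If $z=0$ then $\zeta=0$, and $r(t,u,v,0)=(t,u,v)$.
\end{proof}

\begin{remark}
\label{meaning}
Here is the reason behind the formula. Write $t^+=t-anz^2$ for the first coordinate of $r$. For a root $\theta$ of $P$ one has $P(t)=(t-\theta)^q-b(t-\theta)$, and therefore
$$
t^+-\theta=(t-\theta)\cdot\frac{1-a(t-\theta)^{q-1}z^2}{1-abz^2}.
$$
For fixed general $t$ the map $z\mapsto t^+$ is a double cover of the base of the conic bundle. Since $(t-\theta)^{q-1}$ is a square, the points of this cover over $\theta$ have $\sqrt a$ in their residue fields. Thus a single double cover splits all $q$ finite singular fibres, and only the fibre at infinity is left. Moreover, this cover is branched at the arbitrary point $t$, which provides the section of $r$.
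\end{remark}

\begin{lemma}
\label{rationalthreefold}
Assume that $ab=e^2$ with $e\in\ka$. Let $Z_0\subset Z$ be the open subset where $P(t)\ne0$. Put $N=x^2-ay^2$, and let $U\subset\Aff^3_{\ka}$ be the open subset where $P(t)$, $N$ and $P(t)+N$ do not vanish. Then
$$
\psi(t,u,v,z)=\left(t,\ (1-ez)u,\ (1-ez)v\right)
$$
is an isomorphism $Z_0\to U$. It is the identity on $X^{\circ}\cap Z_0$.
\end{lemma}

\begin{proof}
On $Z_0$ one has $P=n(1-ez)(1+ez)$, so all three factors are invertible. Since
$$
\psi^*N=n(1-ez)^2,\qquad \psi^*(P+N)=2n(1-ez),
$$
the image of $\psi$ lies in $U$. Also $\psi^*(P-N)=2ez\,n(1-ez)$. So a point of $Z_0$ is recovered from its image by the formulas
$$
z=\frac{P-N}{e(P+N)},\qquad u=\frac{P+N}{2N}\,x,\qquad v=\frac{P+N}{2N}\,y.
$$
These functions are regular on $U$. They satisfy $1-ez=2N/(P+N)$ and
$$
\left(u^2-av^2\right)\left(1-e^2z^2\right)=\frac{(P+N)^2}{4N}\cdot\frac{4NP}{(P+N)^2}=P.
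$$
Hence they define a morphism $U\to Z_0$ inverse to $\psi$. The last assertion is clear.
\end{proof}

We can now prove Theorem~\ref{Criterion} and its corollary.

\begin{proof}[Proof of Theorem \ref{Criterion}]
(i) Let $X_0\subset X^{\circ}$ be the open subset where $P(t)\ne0$. By Lemma~\ref{rationalthreefold} it lies in $U$. By Proposition~\ref{retraction} the morphism
$$
\rho=r\circ\psi^{-1}\colon U\to X^{\circ}
$$
is the identity on $X_0$. Thus $X_0$ is a retract of its neighbourhood $\rho^{-1}(X_0)$ in $\Aff^3_{\ka}$.

(ii) If $a$ is a square then the conic bundle has a section, so it is $\ka$-rational. If $ab$ is a square then (i) applies. In the remaining case $a$ is not a square in $E$ by Lemma~\ref{splitting}, and the surface is not retract $\ka$-rational by Lemma~\ref{obstruction}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Approximation}]
Put $X=X_{a,b,c}$ and take points $M_v\in X(\ka_v)$ for finitely many places $v$. Since $X$ is smooth, $X_0(\ka_v)$ is dense in $X(\ka_v)$. So we may assume that $M_v\in X_0(\ka_v)\subset U(\ka_v)$. Weak approximation on $\Aff^3_{\ka}$ gives a point $M\in U(\ka)$ as close as we wish to all $M_v$. Then $\rho(M)\in X(\ka)$ is close to $\rho(M_v)=M_v$.
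\end{proof}

\section{Quotients}

We first restrict the retraction to one fibre of $Z$ over the $t$-line.

\begin{lemma}
\label{involution}
Let $(t_0,x_0,y_0)$ be a $\ka$-point of $X^{\circ}$ with $P(t_0)\ne0$, and let $Q\subset Z$ be the surface $t=t_0$. Then $Q$ is $\ka$-rational, and $r\colon Q\to X^{\circ}$ is dominant of degree $2$.
\end{lemma}

\begin{proof}
Put $d=P(t_0)$. Multiplying $u$ and $v$ by $1-abz^2$ gives a birational map from $Q$ to the smooth quadric
$$
u^2-av^2=d\left(1-abz^2\right).
$$
This quadric contains the $\ka$-point $(x_0,y_0,0)$, so it is $\ka$-rational.

On $Q$ one has $n=d/(1-abz^2)$. Thus $\zeta\in\ka(z)$, and the first coordinate of $r$ is
$$
t^+=t_0-\frac{adz^2}{1-abz^2}.
$$
Hence $\ka(t^+)=\ka(z^2)$. The other two coordinates of $r$ are obtained from $u$ and $v$ by a linear map over $\ka(z)$. Its determinant $1-a\zeta^2$ is non-zero, since it equals $1$ at $z=0$. So $r$ identifies the generic fibre of $Q$ over the $z$-line with the base change of the generic fibre of $X^{\circ}$ from $\ka(t^+)$ to $\ka(z)$. Therefore $r|_Q$ is dominant of degree $[\ka(z):\ka(z^2)]=2$.
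\end{proof}

For the second assertion of Theorem~\ref{Quotients} we need the coefficients to be $q$-th powers. This can be arranged even when $\ka$ is imperfect.

\begin{lemma}
\label{twist}
The surfaces $X_{a,a,c}$ and $X_{a^q,\,a^q,\,-c^q}$ are $\ka$-birational.
\end{lemma}

\begin{proof}
Put $t'=-at-c$, $x'=a^{(q+1)/2}y$ and $y'=x$. Then
$$
t'^q-a^qt'+c^q=-a^q\left(t^q-at-c\right),\qquad x'^2-a^qy'^2=-a^q\left(x^2-ay^2\right).
$$
So the two affine equations are equivalent.
\end{proof}

\begin{lemma}
\label{infinitesimal}
Let $a=b=\alpha^q$ and $c=\gamma^q$ with $\alpha,\gamma\in\ka$. Put $\varepsilon=x-y^q$. Then
$$
Y=\Spec\ \ka[X^{\circ}][\eta]/\left(\eta^q-\varepsilon\right)
$$
is a $\ka$-rational surface with an action of $\mu_q$ such that $Y/\mu_q=X^{\circ}$.
\end{lemma}

\begin{proof}
Since $P'\ne0$, the functions $x$ and $y$ form a separating transcendence basis of $\ka(X^{\circ})$. So $d\varepsilon=dx\ne0$, and $\varepsilon$ is not a $p$-th power. Hence $Y$ is integral. The grading of $\ka[Y]$ by the degree in $\eta$ modulo $q$ is an action of $\mu_q$, and its ring of invariants is $\ka[X^{\circ}]$.

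Put $w=t-y^2$. By \eqref{additive} one has $P(t)=P(w)+y^{2q}-ay^2$. So the equation of $X^{\circ}$ takes the form
\begin{equation}
\label{Zariski}
w^q-aw-c=x^2-y^{2q}=\varepsilon^2+2\varepsilon y^q.
\end{equation}
On $Y$ it can be rewritten as
$$
w=\omega^q,\qquad\text{where}\quad \omega=\alpha^{-1}\left(w-\gamma-\eta^2-2\eta y\right).
$$
It follows that
$$
y=\frac{\omega^q-\alpha\omega-\gamma-\eta^2}{2\eta},\qquad x=\eta^q+y^q,\qquad t=\omega^q+y^2.
$$
Thus $\ka(Y)=\ka(\eta,\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Quotients}]
(i) The fibre at infinity is singular, so the given point lies over some $t_0\in\ka$ with $P(t_0)\ne0$. Its fibre is isomorphic to $\Pro^1_{\ka}$ and has at least four $\ka$-points, at most two of which are outside $X^{\circ}$. So Lemma~\ref{involution} applies. The extension $\ka(Q)/\ka(X^{\circ})$ has degree $2$, and it is Galois because $p$ is odd. Conversely, a $\ka$-unirational surface over an infinite field has a Zariski dense set of $\ka$-points.

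(ii) After rescaling $y$ we may assume that $a=b$. Now apply Lemmas~\ref{twist} and~\ref{infinitesimal}.
\end{proof}

\begin{remark}
\label{topological}
Equation \eqref{Zariski} holds whenever $a=b$. It shows that $\ka(X^{\circ})$ is a purely inseparable extension of the rational function field $\ka(\varepsilon,w)$. So the absolute Galois groups of $\ka(X^{\circ})$ and $\ka(\Pro^2)$ are isomorphic over that of $\ka$. In particular, the non-rationality of the surfaces in the next section cannot be detected by these groups.
\end{remark}

\section{Examples of non-rationality}

\begin{example}
\label{keyexample}
Let $\ka$ have a nontrivial discrete valuation with uniformizer $\pi$, and let $X_q=X_{\pi,\pi,\pi}$ be the conic bundle
$$
x^2-\pi y^2=t^q-\pi t-\pi.
$$
The element $\pi$ is not a square, and the polynomial on the right is irreducible by Eisenstein's criterion. By Lemma~\ref{fibres} the conic bundle $X_q$ is relatively minimal and $K_{X_q}^2=7-q$.
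\end{example}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{Unbounded}]
Take the surface $X_q$ of Example~\ref{keyexample}. Here $ab=\pi^2$, so $X_q$ is retract $\ka$-rational by Theorem~\ref{Criterion}(i). In particular it is $\ka$-unirational. The field $\ka$ is infinite, so $X_q$ is Galois $\ka$-unirational by Theorem~\ref{Quotients}(i).

The conic bundle $X_q$ stays relatively minimal over the perfect closure of $\ka$, and $K_{X_q}^2\leqslant4$. By Theorem~\ref{Iskovskikh}(i) it is not rational over the perfect closure, and so it is not $\ka$-rational. If $q\geqslant7$ then $K_{X_q}^2\leqslant0$, and $X_q$ is birationally rigid by Theorem~\ref{Iskovskikh}(ii). Finally, the surfaces $X_q$ with $q=p,p^2,p^3,\ldots$ form a $\ka$-birationally unbounded class by Lemma~\ref{unboundedlemma}.
\end{proof}

\begin{remark}
\label{perfect}
The same proof works over every purely inseparable extension of $\ka$. So the conclusions of Theorem~\ref{Unbounded} also hold over perfect fields such as the perfect closure of $\F_p(\pi)$.
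\end{remark}

\end{document}
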